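\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\mC{{\mathbb C}}
\def\mF{{\mathbb F}}
\def\mZ{{\mathbb Z}}
\def\grp#1{\langle {#1}\rangle}
\def\qaq{\quad\text{and}\quad}

\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\WL}{WL}

\begin{document}

\title[The WL-dimension of circulant graphs of prime power order]{An elementary proof that circulant graphs of prime power order have WL-dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponomarenko proved that the $3$-dimensional Weisfeiler-Leman algorithm identifies every circulant graph of prime power order. We give a short self-contained proof of this theorem, which uses neither the classification of Schur rings over cyclic groups nor the theory of normal circulant schemes. Its main step is a count of degrees of functions with values in a prime field.
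\end{abstract}

\maketitle

\section{Introduction}

By a \emph{circulant} graph we mean a Cayley graph, directed or not, of a finite cyclic group. Isomorphism of such graphs can be tested in polynomial time \cite{EP2004,Muz2004}, by algorithms designed specially for them. One would like to know when a general combinatorial method does the same job.

The standard method of this kind is the $m$-dimensional Weisfeiler-Leman algorithm \cite{CFI1992}, which repeatedly refines a coloring of the $m$-tuples of vertices. The \emph{$\WL$-dimension} of a graph $\cG$ is the least $m$ for which the algorithm distinguishes $\cG$ from all graphs not isomorphic to it \cite{Grohe2017}. The $\WL$-dimension of circulant graphs is unbounded \cite{WRP2025}, though dimension $O(\log n)$ suffices to distinguish circulant graphs of order $n$ from one another \cite{WP2024}. For prime power orders, Ponomarenko \cite{Pon2022} obtained a constant bound. The purpose of this paper is to give a simpler proof of his theorem.

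\begin{theorem}\label{main}
If $\cG$ is a circulant graph whose order is a power of a prime, then the $\WL$-dimension of $\cG$ does not exceed~$3$.
\end{theorem}

As noted in \cite{Pon2022}, Paley graphs show that $3$ cannot be replaced by~$2$. For instance, the Paley graph of order $29$ is one of $41$ strongly regular graphs with parameters $(29,14,6,7)$, see \cite{BVM2022}, and the $2$-dimensional algorithm does not distinguish strongly regular graphs with equal parameters.

The proof in \cite{Pon2022}, which is the only one we know of, develops a theory of sesquiclosed coherent configurations and compares sets of isomorphisms of the two operands of a wedge product. It depends on the description and schurity of Schur rings over cyclic $p$-groups \cite{Pos1974,GKN1981}, on the theory of normal circulant schemes \cite{EP2003}, and on several further structure theorems for circulant schemes. None of this is needed below. From outside we use three textbook facts: the irreducibility of cyclotomic polynomials, the structure of the group of units modulo a prime power, and Lucas' theorem on binomial coefficients.

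The proof has two steps. The algorithm singles out a chain of subgroups $U$ of the cyclic group. In Section~\ref{sec:two} we show that for each nonzero $U$, either all elements of $U$ outside the preceding subgroup have the same color, or any two vertices whose difference generates $U$ determine every vertex of their $U$-coset modulo the radical of the color class of a generator. The reason is that the $\mF_p$-valued functions definable from the two vertices form an algebra, in which convolution lowers the degree and multiplication raises it. Alternating these operations, we reach a function of degree one.

In Section~\ref{sec:iso} the isomorphism is built directly, coset by coset. The pair of vertices attached to a coset is exchanged, one vertex at a time, for a pair attached to a smaller coset. No more than four vertices are involved at any moment, which is what the $3$-dimensional algorithm allows. Thus we never have to know the automorphism group of the graph, or to lift an isomorphism from a quotient.

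Several ingredients have earlier sources. Lemma~\ref{match} is the move of Hella's bijective game \cite{Hella1996}. Lemma~\ref{dichotomy} is a known fact on Schur rings, and its first part is Schur's theorem on multipliers \cite{Wie1964}. We prove it by sums of roots of unity in the manner of Burnside; see \cite{Wildon2017} for that method. That two points form a base of a normal circulant scheme is due to Evdokimov and Ponomarenko \cite{EP2003}. Their result is a key tool in \cite{Pon2022} and \cite{CRP2026}, and for prime order Kluge \cite{Kluge2022} showed that color refinement already suffices. Lemma~\ref{degrees} is our substitute for it. The idea of counting degrees comes from proofs of Burnside's theorem on groups of prime degree \cite{Wie1969,DKM1992,Mul2005}. Finally, the decomposition behind Theorem~\ref{embed} is the wedge product of Leung and Man \cite{LM1996}, over which the induction in \cite{Pon2022} also runs. What we add is the short proof of Lemma~\ref{degrees} for all prime powers and the exchange argument in Theorem~\ref{embed}.

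\section{Preliminaries}

\subsection{Notation}
Throughout, $p$ is a prime, $\mZ_m$ is the ring of integers modulo~$m$, and $\mZ_m^\times$ is its group of units. For a nonempty subset $T$ of an additive abelian group, $\grp{T}$ is the subgroup generated by $T$, and the subgroup $\rad(T)=\{x:\ T+x=T\}$ is the \emph{radical} of~$T$. We often use the fact that the subgroups of a cyclic $p$-group form a chain. In particular, every nonempty subset $T$ of such a group contains a generator of~$\grp{T}$.

\subsection{The Weisfeiler-Leman algorithm}
The $3$-dimensional algorithm colors the triples of vertices of each of two graphs, using a common set of colors. The initial color of $x=(x_1,x_2,x_3)$ records for which $i,j$ we have $x_i=x_j$, and for which $i,j$ the pair $(x_i,x_j)$ is an arc. A refinement step appends to the color $c(x)$ the multiset of the triples
$$
\bigl(c(x_{1\leftarrow w}),c(x_{2\leftarrow w}),c(x_{3\leftarrow w})\bigr),
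$$
where $w$ runs over the vertices of the graph containing $x$, and $x_{i\leftarrow w}$ is $x$ with the $i$th entry replaced by~$w$. The steps are repeated until no color class splits. The graphs are \emph{$\WL_3$-equivalent} (are not distinguished) if the same final colors occur in both. From now on, $c$ is the final coloring. Thus if $c(x)=c(y)$, then there is a bijection $g$ from the vertex set containing $x$ to that containing $y$, such that
\begin{equation}\label{stable}
c(x_{i\leftarrow w})=c(y_{i\leftarrow g(w)})\quad\text{for all } i \text{ and } w.
\end{equation}

By a \emph{tuple} we mean a sequence of one to four vertices of one of the two graphs. For tuples $x$ and $y$ of equal length, write $x\sim y$ if $c(x_i,x_j,x_k)=c(y_i,y_j,y_k)$ for all indices $i,j,k$, distinct or not. This equivalence relation respects equality of entries and arcs. It is preserved when the entries of both tuples are permuted, deleted, or repeated in the same way. Every automorphism takes a tuple to an equivalent one.

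\begin{lemma}\label{match}
Let $x\sim y$ be tuples of length at most~$3$. Then there is a bijection $g$ between the corresponding vertex sets such that $(x,w)\sim(y,g(w))$ for all~$w$.
\end{lemma}
\begin{proof}
We first note that triples of the same color are equivalent. Indeed, equality of colors is preserved by permuting the entries, since the algorithm is symmetric in the coordinates. It is also preserved by copying one entry over another, since colors record equalities and hence $g(x_j)=y_j$ in~\eqref{stable}. These operations generate all maps $(x_1,x_2,x_3)\mapsto(x_i,x_j,x_k)$.

Repeating entries, we may assume that $x$ and $y$ are triples. Any three entries of $(x,w)$ occur in $x$ or in some $x_{i\leftarrow w}$. So the bijection in~\eqref{stable} is as required.
\end{proof}

\subsection{Basic sets}
For the rest of the paper, $\cG$ is a Cayley graph of a cyclic $p$-group~$G$, and $\cG'$ is an arbitrary graph $\WL_3$-equivalent to $\cG$, with vertex set~$\Omega'$. Since translations are automorphisms, all vertices of $\cG$ are equivalent, and some vertex of $\cG'$ is equivalent to them. Lemma~\ref{match} now shows that $|\Omega'|=|G|$, that $a\sim\alpha$ for all $a\in G$ and $\alpha\in\Omega'$, and that
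\begin{equation}\label{pull}
\text{every tuple in $\Omega'$ is equivalent to a tuple in $G$.}
\end{equation}

For a pair $(v,w)$ of vertices of either graph, put
$$
d(v,w)=\{x\in G:\ (0,x)\sim(v,w)\}.
$$
These sets are called \emph{basic}. They partition $G$, and $\{0\}$ is one of them. Two pairs are equivalent if and only if $d$ takes the same value on them, and for $a,b\in G$ the set $d(a,b)$ is the basic set containing $b-a$.

Let $S$ and $T$ be basic sets. The numbers $|S\cap(x-T)|$ and $|S\cap(x+T)|$ count the vertices $w$ such that $d(0,w)=S$ and, respectively, $d(w,x)=T$ or $d(x,w)=T$. By Lemma~\ref{match}, they depend only on the basic set containing~$x$. Hence the complex functions on $G$ that are constant on the basic sets form an algebra $\cA$ under convolution (a Schur ring). A subgroup that is a union of basic sets is called an \emph{$\cA$-group}. The same two counts show that for a basic set~$T$, both
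$$
\grp{T}=T\cup(T+T)\cup\cdots\qaq\rad(T)=\{x:\ |T\cap(x+T)|=|T|\}
$$
are $\cA$-groups.

\section{Fixing two vertices}\label{sec:two}

\subsection{Full and rigid subgroups}
We begin with the only structural fact on basic sets that will be needed.

\begin{lemma}\label{dichotomy}
Let $U\ne0$ be an $\cA$-group, identified with $\mZ_m$ by choosing any generator, and let $T$ be the basic set containing~$1$. Then
\begin{enumerate}
\item $uT$ is a basic set for every $u\in\mZ_m^\times$,
\item $T$ is a subgroup of $\mZ_m^\times$, or $T=U\setminus M$ for some $\cA$-group $M<U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive complex $m$th root of unity. The Fourier transform on $U$ takes the functions of $\cA$ supported on $U$ to a subalgebra of $\mC^m$ with coordinatewise multiplication. Such a subalgebra is spanned by $0,1$-vectors. Transforming back, we obtain a set $E$ of polynomials of degree less than $m$, with coefficients $0$ and~$1$, such that $x,y\in U$ lie in the same basic set if and only if
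\begin{equation}\label{fourier}
e(\zeta^x)=e(\zeta^y)\quad\text{for all } e\in E.
\end{equation}
Applying the Galois automorphism $\zeta\mapsto\zeta^u$ gives~(1).

If $T\subseteq\mZ_m^\times$, then for each $u\in T$ the basic sets $uT$ and $T$ share the element~$u$. Hence they coincide, and $T$ is a subgroup of~$\mZ_m^\times$.

Assume now that $T$ contains a multiple $x$ of $p$, $0<x<m$, and let $e\in E$. By~\eqref{fourier}, the polynomial $e(z)-e(z^x)$ is divisible in $\mZ[z]$ by the cyclotomic polynomial
$$
\Phi(z)=1+z^{m/p}+\cdots+z^{(p-1)m/p}\equiv(z-1)^{m-m/p}\pmod p.
$$
Let $\bar e\in\mF_p[z]$ be the reduction of $e(z)-e(1)$. If $\bar e\ne0$, then $1$ is a root of $\bar e(z)$ of some multiplicity $k\ge1$, and a root of $\bar e(z^x)$ of multiplicity at least $pk>k$. Its multiplicity in $\bar e(z)-\bar e(z^x)$ is therefore exactly $k$, whence $k\ge m-m/p$. In any case, $\bar e$ is the product of $\Phi$ and a polynomial of degree less than $m/p$. So for $0<i<m$, the coefficient of $z^i$ in $e$ depends only on $i$ modulo $m/p$: this holds modulo $p$, and the coefficients are $0$ or~$1$. Thus $e$ differs by a constant from a multiple of $\Phi$ in $\mZ[z]$, and $e(\zeta^u)=e(\zeta)$ for all $u\in\mZ_m^\times$.

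By~\eqref{fourier}, the set $T$ contains all generators of~$U$. Each of the other basic sets in $U$ generates a proper $\cA$-subgroup of $U$, which is disjoint from~$T$. The largest of these subgroups is $U\setminus T$.
\end{proof}

\begin{definition}
A nonzero $\cA$-group $U$ is called \emph{full} if $U\setminus M$ is a basic set for some $\cA$-group $M<U$, and \emph{rigid} otherwise.
\end{definition}

The basic sets generating $U$ are the sets $uT$ in Lemma~\ref{dichotomy}(1), and they all have the same radical. If $U$ is rigid, we denote this radical by $R(U)$; it is an $\cA$-group, and $R(U)<U$ because $0\notin T$. If $U$ is full or zero, we put $R(U)=U$.

\subsection{Degrees of functions}
Let $q>1$ be a power of $p$. We consider functions from $\mZ_q$ to $\mF_p$, and write $\delta_y$ for the indicator function of $\{y\}$. Since $(1+z)^q=1+z^q$ over~$\mF_p$, the binomial coefficients $\binom{x}{i}$ with $0\le i<q$ are well-defined functions of $x\in\mZ_q$. Their values at $0,\ldots,q-1$ form a unitriangular matrix, so they are a basis of the space of all functions. The \emph{degree} of a nonzero function is the largest $i$ occurring in its expansion in this basis.

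Define the operators $\tau$ and $\Delta$ by $(\tau\varphi)(x)=\varphi(x+1)$ and $\Delta=\tau-1$. Then $\Delta$ annihilates the constants and takes $\binom{x}{i}$ to $\binom{x}{i-1}$ for $i>0$. We need three facts.
\begin{enumerate}
\item[(D1)] An operator $\lambda\Delta^h+(\text{higher powers of }\Delta)$ with $\lambda\ne0$ takes each function of degree $i\ge h$ to a function of degree $i-h$.
\item[(D2)] The functions $\delta_0$ and $\delta_0-\delta_1$ have degrees $q-1$ and $q-2$, respectively.
\item[(D3)] If $i+s<q$ and there are no carries when $i$ and $s$ are added in base $p$, then the product of functions of degrees $i$ and $s$ has degree $i+s$.
\end{enumerate}
The first is clear. The second holds because $\delta_{-1}=\binom{x}{q-1}$, the operator $\tau$ preserves degrees, and $\delta_0-\delta_1=\Delta\delta_1$. For the third, the integer-valued polynomial $\binom{x}{i}\binom{x}{s}$ is an integer combination of the $\binom{x}{k}$ with $k\le i+s$. Its top coefficient is $\binom{i+s}{i}$, which by Lucas' theorem is prime to $p$ when there are no carries.

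\begin{lemma}\label{degrees}
Let $K$ be a subgroup of $\mZ_q^\times$ such that $\rad(K)=0$ and $K\ne\mZ_q\setminus\{0\}$. Let $F$ be an algebra of functions $\mZ_q\to\mF_p$ under pointwise operations, which contains $1$, $\delta_0$, $\delta_1$ and is invariant under the operators
$$
A_j=\sum_{u\in K}\tau^{ju},\qquad j \text{ prime to } p.
$$
Then $F$ contains every function.
\end{lemma}
\begin{proof}
Put $p^*=p$ if $p$ is odd, and $p^*=4$ if $p=2$. The hypothesis excludes $q=2$, so $p^*$ divides~$q$. The units congruent to $1$ modulo $p^*$ form a cyclic $p$-group, and each of its nontrivial subgroups contains $1+(q/p)\mZ_q$. If $K$ contained the latter group, then $q/p$ would belong to $\rad(K)$. Consequently,
\begin{equation}\label{distinct}
\text{the elements of $K$ are pairwise distinct modulo $p^*$.}
\end{equation}

Let $h=|K|$. We claim that $F$ is invariant under an operator of the form given in~(D1). If $p$ is odd, then $h$ divides $p-1$ by~\eqref{distinct}. Since $\tau^u-1=u\Delta+\cdots$ and $u^h=1$ for $u\in K$, we have
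$$
\sum_{u\in K}(\tau^u-1)^h=h\Delta^h+\cdots,
$$
and the left-hand side is a linear combination of $1,A_1,\ldots,A_h$. If $p=2$, then either $K=\{1\}$ and $A_1-1=\Delta$, or $K=\{1,u\}$ with $u\equiv3\pmod4$ and
$$
A_1=\tau\bigl(1+(1+\Delta^2)^{(u-1)/2}\bigr)=\Delta^2+\cdots.
$$
This proves the claim.

Denote by $N$ the set of degrees of the nonzero functions in~$F$. By (D2), (D1), and the claim,
\begin{equation}\label{down}
q-1,\,q-2\in N,\qaq i-h\in N\ \text{ whenever }\ i\in N,\ i\ge h.
\end{equation}
If $h\le2$, then $N=\{0,\ldots,q-1\}$ and we are done. Let $h>2$. Then $p$ is odd and $p\equiv1\pmod h$. The numbers $h-1$ and $s=(h-1)q/p$ do not exceed $q-2$, and all three are congruent to $-1$ modulo~$h$. Hence $h-1$ and $s$ belong to~$N$.

Suppose that $i\in N$ and $0<i<h$. If $q=p$, then $h$ is a proper divisor of $p-1$, and $i+s\le 2h-2<p$. If $q>p$, then $i<p$, and $s$ is a multiple of $p$ less than~$q$. In both cases (D3) gives $i+s\in N$, and then \eqref{down} gives $i-1\in N$. Descending from $i=h-1$, we conclude that $1\in N$.

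Thus $F$ contains the function $x\mapsto x\bmod p$, and hence the indicator function of every residue class modulo~$p$. If $\delta_y\in F$, then $F$ also contains $A_1\delta_y$, which is the indicator function of $y-K$. By~\eqref{distinct}, this set meets the residue class of $y-1$ only in $y-1$, and so $\delta_{y-1}\in F$. Starting from $\delta_0$, we obtain all the~$\delta_y$.
\end{proof}

\subsection{Vertices determined by a pair}
Applied to the quotient $U/R(U)$, Lemma~\ref{degrees} gives the main result of this section.

\begin{theorem}\label{two}
Let $U$ be an $\cA$-group, and let $a,b,x,y\in G$ be such that $b-a$ generates $U$ and $x\in a+U$. If $(a,b,x)\sim(a,b,y)$, then $y-x\in R(U)$.
\end{theorem}
\begin{proof}
After a translation, $a=0$. Then $y\in d(0,x)\subseteq U$, so we may assume that $U$ is rigid. Identify $U$ with $\mZ_m$ so that $b=1$. By Lemma~\ref{dichotomy}(2), the basic set $T$ containing $1$ is a subgroup of $\mZ_m^\times$. Put $L=R(U)=\rad(T)$, and let $K$ be the image of $T$ in $U/L=\mZ_q$. Then $K$ is a subgroup of $\mZ_q^\times$ with full preimage~$T$. Hence $\rad(K)=0$, and $K\ne\mZ_q\setminus\{0\}$ because $U$ is not full.

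Let $F$ be the algebra of all $\varphi:U/L\to\mF_p$ such that for $v,w\in U$,
$$
(0,1,v)\sim(0,1,w)\quad\Rightarrow\quad\varphi(v+L)=\varphi(w+L).
$$
It contains $1$, and it contains $\delta_0$ and $\delta_1$ because $L$ is an $\cA$-group. It is spanned by the indicator functions belonging to it. Let $\varphi$ be one of them, and let $Y\subseteq U$ be the preimage of its support. For $j$ prime to $p$, we have
$$
(A_j\varphi)(v+L)=\frac{|(v+jT)\cap Y|}{|L|}\bmod p.
$$
If $(0,1,v)\sim(0,1,w)$, then the bijection given by Lemma~\ref{match} preserves $U$ and~$Y$. It takes $v+jT$ to $w+jT$, since $jT$ is basic by Lemma~\ref{dichotomy}(1). Thus $A_j\varphi\in F$. By Lemma~\ref{degrees}, the indicator function of $\{x+L\}$ lies in $F$, whence $y+L=x+L$.
\end{proof}

\section{Constructing the isomorphism}\label{sec:iso}

\subsection{Congruences}
Let $U$ be an $\cA$-group. For $\alpha,\beta\in\Omega'$, we write $\alpha\equiv_U\beta$ if $d(\alpha,\beta)\subseteq U$.

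\begin{lemma}\label{congr}
For every $\cA$-group $U$, the following statements hold:
\begin{enumerate}
\item $\equiv_U$ is an equivalence relation on $\Omega'$ with classes of cardinality $|U|$,
\item if $\alpha_1\equiv_U\alpha$, $\beta_1\equiv_U\beta$, and $U\le\rad(d(\alpha,\beta))$, then $d(\alpha_1,\beta_1)=d(\alpha,\beta)$,
\item if $b-a$ generates $U$, $x\in a+U$, and the triple $(a,b,x)$ is equivalent to both $(\alpha,\beta,\xi)$ and $(\alpha,\beta,\eta)$, then $\xi\equiv_{R(U)}\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The axioms of an equivalence relation and statement~(2) involve at most four vertices. They hold in $G$, where $d(v,w)\subseteq U$ means that $w-v\in U$. By~\eqref{pull}, they hold in~$\Omega'$. The bijection given by Lemma~\ref{match} for $0\sim\alpha$ maps $U$ onto the class of~$\alpha$. This proves (1) and~(2).

In~(3), Lemma~\ref{match} provides $y\in G$ with $(a,b,x,y)\sim(\alpha,\beta,\xi,\eta)$. It follows that $(a,b,y)\sim(\alpha,\beta,\eta)\sim(a,b,x)$. By Theorem~\ref{two}, we have $d(\xi,\eta)=d(x,y)\subseteq R(U)$.
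\end{proof}

\subsection{Embedding a coset}
A map $f$ from a subset of $G$ to $\Omega'$ is called an \emph{embedding} if $d(f(x),f(y))=d(x,y)$ for all $x$ and $y$ in its domain.

\begin{theorem}\label{embed}
Let $a,b\in G$ and $\alpha,\beta\in\Omega'$. Assume that $(a,b)\sim(\alpha,\beta)$ and that $b-a$ generates an $\cA$-group $U$. Then there is an embedding $f:a+U\to\Omega'$ such that for all $x\in a+U$ and $\xi\in\Omega'$,
\begin{equation}\label{follow}
(a,b,x)\sim(\alpha,\beta,\xi)\quad\Rightarrow\quad f(x)\equiv_{R(U)}\xi.
\end{equation}
\end{theorem}
\begin{proof}
For each $x\in a+U$, there is a vertex $\xi$ satisfying the premise of~\eqref{follow}, and $\xi\equiv_U\alpha$ for every such~$\xi$. So \eqref{follow} implies that $f$ maps into the $\equiv_U$-class of $\alpha$, and it says no more than this if $R(U)=U$. We use induction on $|U|$. If $U=0$, put $f(a)=\alpha$.\medskip

{\bf Case 1: $U$ is full.} Let $M<U$ be the $\cA$-group for which $U\setminus M$ is basic. By Lemma~\ref{congr}(1), the $\equiv_U$-class of $\alpha$ splits into $|U:M|$ classes of $\equiv_M$. Assign these classes bijectively to the $M$-cosets in $a+U$. Given a coset $a_1+M$, take $\alpha_1$ in the class assigned to it, and take $b_1$ such that $b_1-a_1$ generates~$M$. Since $a_1\sim\alpha_1$, there is $\beta_1$ with $(a_1,b_1)\sim(\alpha_1,\beta_1)$. By induction, the coset embeds into its class. Let $f$ be the union of these embeddings. If $x$ and $y$ lie in different $M$-cosets, then $d(x,y)$ and $d(f(x),f(y))$ are both equal to $U\setminus M$. Thus $f$ is as required.\medskip

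{\bf Case 2: $U$ is rigid.} Put $L=R(U)$, and let $V$ be the largest $\cA$-group such that $V<U$ and $R(V)\le L$. The group $L$ satisfies both conditions, so $V$ exists and $L\le V$. We claim that
\begin{equation}\label{wedge}
L\le\rad(S)\quad\text{for every basic set } S\subseteq U\setminus V.
\end{equation}
Indeed, let $W=\grp{S}$, so that $V<W\le U$. If $W$ is rigid, then $\rad(S)=R(W)$. This group equals $L$ if $W=U$, and contains $L$ by the maximality of $V$ if $W<U$. If $W$ is full, then $S=W\setminus M$ for a subgroup $M$, because $S$ contains a generator of~$W$. Since $V$ is disjoint from $S$, we get $L\le V\le M\le\rad(S)$. This proves~\eqref{wedge}.

Consider a coset $a_1+V\subseteq a+U$. As $b-a$ generates $U$, so does at least one of $b-a_1$ and $a-a_1$. Condition~\eqref{follow} does not change if we interchange $a$ with $b$ and $\alpha$ with $\beta$, so we may assume that $b-a_1$ generates~$U$. Take $b_1$ such that $b_1-a_1$ generates~$V$. Using Lemma~\ref{match} twice, we find $\alpha_1$ and $\beta_1$ with
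$$
(a,b,a_1,b_1)\sim(\alpha,\beta,\alpha_1,\beta_1).
$$
Define $f$ on $a_1+V$ to be the embedding given by induction for $(a_1,b_1)\sim(\alpha_1,\beta_1)$.

To verify~\eqref{follow} on this coset, let $x\in a_1+V$ and $(a,b,x)\sim(\alpha,\beta,\xi)$. By Lemma~\ref{match}, there are $\xi_1$ and $\xi_2$ such that
$$
(a,b,a_1,x)\sim(\alpha,\beta,\alpha_1,\xi_1)\qaq(b,a_1,b_1,x)\sim(\beta,\alpha_1,\beta_1,\xi_2).
$$
Then
$$
\xi\equiv_L\xi_1\equiv_L\xi_2\equiv_L f(x).
$$
Here the first two congruences are Lemma~\ref{congr}(3) for the pairs $(a,b)$ and $(a_1,b)$, respectively. The third follows from the inductive form of~\eqref{follow} for the pair $(a_1,b_1)$, because $R(V)\le L$.

Doing this for every $V$-coset, we obtain a map $f:a+U\to\Omega'$ which satisfies~\eqref{follow} and is an embedding on each $V$-coset. Let $x,y\in a+U$ lie in different $V$-cosets. Choose $\xi$ and $\eta$ with $(a,b,x,y)\sim(\alpha,\beta,\xi,\eta)$. By~\eqref{follow}, we have $f(x)\equiv_L\xi$ and $f(y)\equiv_L\eta$. By~\eqref{wedge}, the radical of $d(\xi,\eta)=d(x,y)$ contains~$L$. Now Lemma~\ref{congr}(2) yields $d(f(x),f(y))=d(x,y)$. Thus $f$ is an embedding.
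\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $b$ be a generator of $G$. By Lemma~\ref{match}, there are $\alpha,\beta\in\Omega'$ with $(0,b)\sim(\alpha,\beta)$. Theorem~\ref{embed} for $U=G$ gives a map $f:G\to\Omega'$ such that $(x,y)\sim(f(x),f(y))$ for all $x,y\in G$. This map is injective and preserves arcs and non-arcs. Since $|\Omega'|=|G|$, it is an isomorphism from $\cG$ to~$\cG'$. As $\cG'$ was an arbitrary graph $\WL_3$-equivalent to $\cG$, the $\WL$-dimension of $\cG$ is at most~$3$.\qed

\begin{thebibliography}{99}

\bibitem{BVM2022}
A.~E.~Brouwer and H.~Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{CFI1992}
J.-Y.~Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem{CRP2026}
G.~Chen, Q.~Ren, and I.~Ponomarenko, \emph{On circulant ternary coherent configurations of prime degree}, arXiv:2604.17687 (2026).

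\bibitem{DKM1992}
A.~Dress, M.~Klin, and M.~Muzychuk, \emph{On $p$-configurations with few slopes in the affine plane over $\mF_p$ and a theorem of W.~Burnside's}, Bayreuth. Math. Schr. \textbf{40} (1992), 7--19.

\bibitem{EP2003}
S.~Evdokimov and I.~Ponomarenko, \emph{Characterization of cyclotomic schemes and normal Schur rings over a cyclic group}, St. Petersburg Math. J. \textbf{14} (2003), 189--221.

\bibitem{EP2004}
S.~Evdokimov and I.~Ponomarenko, \emph{Circulant graphs: recognizing and isomorphism testing in polynomial time}, St. Petersburg Math. J. \textbf{15} (2004), 813--835.

\bibitem{GKN1981}
Ya.~Yu.~Gol'fand, M.~H.~Klin, and N.~L.~Naimark, \emph{The structure of S-rings over $\mZ_{2^m}$}, XVI All-Union Algebraic Conference, Leningrad, 1981.

\bibitem{Grohe2017}
M.~Grohe, \emph{Descriptive Complexity, Canonisation, and Definable Graph Structure Theory}, Cambridge University Press, 2017.

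\bibitem{Hella1996}
L.~Hella, \emph{Logical hierarchies in PTIME}, Inform. and Comput. \textbf{129} (1996), 1--19.

\bibitem{Kluge2022}
L.~Kluge, \emph{Combinatorial refinement on circulant graphs}, arXiv:2204.01054 (2022).

\bibitem{LM1996}
K.~H.~Leung and S.~H.~Man, \emph{On Schur rings over cyclic groups, II}, J. Algebra \textbf{183} (1996), 273--285.

\bibitem{Mul2005}
P.~M\"uller, \emph{Permutation groups of prime degree, a quick proof of Burnside's theorem}, Arch. Math. \textbf{85} (2005), 15--17.

\bibitem{Muz2004}
M.~Muzychuk, \emph{A solution of the isomorphism problem for circulant graphs}, Proc. London Math. Soc. \textbf{88} (2004), 1--41.

\bibitem{Pon2022}
I.~Ponomarenko, \emph{On the WL-dimension of circulant graphs of prime power order}, arXiv:2206.15028 (2022).

\bibitem{Pos1974}
R.~P\"oschel, \emph{Untersuchungen von S-Ringen, insbesondere im Gruppenring von $p$-Gruppen}, Math. Nachr. \textbf{60} (1974), 1--27.

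\bibitem{Wie1964}
H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\bibitem{Wie1969}
H.~Wielandt, \emph{Permutation Groups through Invariant Relations and Invariant Functions}, lecture notes, Ohio State University, 1969.

\bibitem{Wildon2017}
M.~Wildon, \emph{Permutation groups containing a regular abelian subgroup: the tangled history of two mistakes of Burnside}, arXiv:1705.07502 (2017).

\bibitem{WP2024}
Y.~Wu and I.~Ponomarenko, \emph{On the Weisfeiler-Leman dimension of circulant graphs}, arXiv:2406.15822 (2024).

\bibitem{WRP2025}
Y.~Wu, Q.~Ren, and I.~Ponomarenko, \emph{A lower bound for the Weisfeiler-Leman dimension of circulant graphs}, arXiv:2507.10116 (2025).

\end{thebibliography}

\end{document}
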